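\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mfc}{m_{fc}}
\newcommand{\wh}{\widehat}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
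\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{A barrier proof of the Weibull law for extremal eigenvalues\\ of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\caQ=(\Sigma^{1/2}X)(\Sigma^{1/2}X)^*$, where $X$ is an $M\times N$ matrix with independent entries and $\Sigma$ is diagonal, with a limiting spectral density that vanishes like $(1-t)^b$, $b>1$, at its right edge. Kwak, Lee and Park proved that when $N/M$ exceeds an explicit threshold, the largest eigenvalues of $\caQ$ follow the order statistics of $\Sigma$, so that the largest one has a Weibull limit if the entries of $\Sigma$ are i.i.d. We give a short proof of this theorem, with its error bound and under fewer assumptions on $\Sigma$. The proof adds the rows of $X$ one at a time and follows a single real barrier above the spectrum. It needs no local law, no continuity argument and no fluctuation averaging lemma.
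\end{abstract}

\noindent\textit{AMS Subject Classification (2010)}: 60B20, 62H10, 15B52

\section{Introduction}

When the dimension $M$ of a random vector is comparable to the number $N$ of observations, the eigenvalues of the sample covariance matrix do not converge to those of the population covariance matrix $\Sigma$. One may still ask how much of the top of the population spectrum can be seen in the sample. We study this question for
\begin{equation}\label{model}
\caQ=(\Sigma^{1/2}X)(\Sigma^{1/2}X)^*,
\end{equation}
where $X$ is a real $M\times N$ matrix with independent centered entries of variance $1/N$, the matrix $\Sigma$ is diagonal, and $N/M=d$ is fixed.

The limiting spectral distribution of $\caQ$ was found by Marchenko and Pastur~\cite{MP}. At a regular edge its density vanishes like a square root, and the largest eigenvalue has Tracy--Widom fluctuations~\cite{EK,BPZ,LS-TW,KY}. A sufficiently large isolated eigenvalue of $\Sigma$ produces an outlier instead~\cite{BBP,BY}.

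Kwak, Lee and Park~\cite{KLP} identified another regime. Suppose that the population density vanishes like $(1-t)^b$ at its right edge, with $b>1$, and that $d$ exceeds a threshold $d_+$. Then the largest eigenvalues of $\caQ$ are, to leading order, an affine image of the largest eigenvalues of $\Sigma$, although the latter are not separated from the bulk. The proof in~\cite{KLP} establishes a local law by a continuity argument, improves it with two fluctuation averaging lemmas, and then detects the eigenvalues as peaks of the imaginary part of the Stieltjes transform.

\medskip\noindent\textbf{Main contribution}

We give an elementary proof of the main theorem of~\cite{KLP}, Theorem~2.8 there.
\begin{itemize}
\item Theorem~\ref{thm:main} recovers that theorem and the error bound of \cite[Proposition~4.9]{KLP}. Two assumptions of~\cite{KLP} are dropped: the lower bound on the gaps between the top eigenvalues of $\Sigma$, and the stability condition.
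\item It is deduced from Theorem~\ref{thm:general}, which locates the top eigenvalues of $\caQ$ to within $N^{-1/2+\epsilon}$ for any diagonal $\Sigma$ satisfying one explicit inequality.
\end{itemize}
The probabilistic inputs are a moment bound for quadratic forms and Burkholder's inequality, together with Bernstein's inequality and the Poisson limit theorem when $\Sigma$ is i.i.d. No result of~\cite{KLP} is used. Its other theorems, on the decay of the limiting density and on Gaussian fluctuations for $d<d_+$, are not treated here.

\medskip\noindent\textbf{Main idea of the proof}

The top eigenvalues of $\Sigma$ are spaced on the scale $M^{-1/(b+1)}\gg N^{-1/2}$, so precision $N^{-1/2+\epsilon}$ is enough. Remove the rows of $X$ that carry the largest entries of $\Sigma$, and let $A$ be the remaining part of $X^*\Sigma X$. It suffices to find one real point $u$ above the spectrum of $A$ at which $g(u)=N^{-1}\Tr(u-A)^{-1}$ has a prescribed value and $|g'(u)|$ is bounded. The removed rows can then be put back by linear algebra.

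The bound on $|g'(u)|$ is the difficulty, since it keeps every eigenvalue of $A$ away from $u$. We build it into the definition of $u$. After a rescaling, we minimize $u+g(u)/H$ over the points with $g(u)\le1$, where $H$ is a large constant. At the minimizer, $|g'(u)|\le H$ automatically. Adding one row raises the minimum by at most an explicit amount plus a martingale difference, which gives an upper bound for $u$. The trace of the identity $(u-A)(u-A)^{-1}=I$ and convexity give a lower bound. The two bounds are compatible only if $g(u)$ and $u$ have the predicted values.

\medskip\noindent\textbf{Related works}

The regime considered here was first found for deformed Wigner matrices by Lee and Schnelli~\cite{LS}, whose method is adapted in~\cite{KLP}. Ding, Xie, Yu and Zhou~\cite{DXYZ} extended the arguments of these two papers to elliptical and separable models, again through local laws. Recent edge results that assume only concentration of quadratic forms, such as~\cite{MYZ}, concern regular edges. We know of no earlier proof of the theorem that avoids a local law.

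Following a real barrier under rank-one updates is the method of Batson, Spielman and Srivastava~\cite{BSS}. Srivastava and Vershynin~\cite{SV} applied it to random matrices, and Lemma~\ref{lem:step} is a version of their feasible upper shift. The closest method to ours is that of Chafa\"i and Tikhomirov~\cite{CT}, who obtained the Bai--Yin limits in this way and asked whether the approach extends to non-white populations. They introduced \emph{regularity shifts}, which move the barrier further when it is too close to the spectrum. Our minimization is a variational form of that idea. What we add is its combination with the lower bound of Section~\ref{sec:lower}, which makes the estimate two-sided and accurate to $N^{-1/2+\epsilon}$. The trace identity behind that bound is standard~\cite{SB}, and so is the treatment of finite-rank perturbations~\cite{BGN}.

\medskip\noindent\textbf{Organization of the paper}

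Section~\ref{sec:results} contains the model and the results, and Section~\ref{sec:prelim} the tools. In Section~\ref{sec:proof} we deduce both theorems from Proposition~\ref{prop:barrier}, which is proved in Section~\ref{sec:location}. Appendix~\ref{app} checks the assumption on $\Sigma$ in the i.i.d.\ case.

\section{Definition and Results}\label{sec:results}

\subsection{Definition of the model}

\begin{definition}\label{def:model}
Let $N/M=d\in(0,\infty)$. Let $X=(x_{\alpha i})$ be an $M\times N$ matrix with independent real entries such that
\begin{equation}\label{moments}
\E x_{\alpha i}=0,\qquad \E x_{\alpha i}^2=N^{-1},\qquad \E|x_{\alpha i}|^p\le c_pN^{-p/2}\quad(p\in\mathbb N).
\end{equation}
Let $\Sigma$ be an $M\times M$ diagonal matrix, deterministic or random and independent of $X$, whose entries in decreasing order are $\sigma_1\ge\dots\ge\sigma_M\ge0$. We write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of the matrix $\caQ$ in~\eqref{model}.
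\end{definition}

The reference measure for $\Sigma$ is a Jacobi measure $\nu$, the probability measure with density
\begin{equation}\label{jacobi}
\rho_\nu(t)=Z^{-1}(1-t)^bf(t)\mathbf 1_{[l,1]}(t),\qquad b>1,\quad 0<l<1,
\end{equation}
where $f\in C^1[l,1]$ is positive. Set
\begin{equation}\label{constants}
d_+:=\int\frac{t^2\,\dd\nu(t)}{(1-t)^2},\qquad C_d:=\frac{d-d_+}{d},\qquad L_+:=1+d^{-1}\int\frac{t\,\dd\nu(t)}{1-t}.
\end{equation}
Let $\mu_{fc}$ be the deformed Marchenko--Pastur law associated with $\nu$ and $d$, and let $\mfc$ be its Stieltjes transform (Section~\ref{sec:mp}). For $d>d_+$, the number $L_+$ is the right endpoint of the support of $\mu_{fc}$; see Lemma~\ref{lem:edge}.

\subsection{Assumptions on $\Sigma$}

Fix an integer $k\ge1$ and an exponent $\psi$ with
\[
0<\psi<\fb:=\frac12-\frac1{b+1}.
\]
The scale of the fluctuations and the size of our error term are
\begin{equation}\label{scales}
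\kappa_0:=M^{-1/(b+1)},\qquad \delta:=M^{-1/2+\psi}+(\kappa_0\log M)^2 .
\end{equation}
Note that $\delta/\kappa_0\to0$. Let $\caD:=\{E+\ii\eta:\ |E-L_+|\le1-l,\ M^{-1/2}\le\eta\le\kappa_0\}$.

\begin{definition}\label{def:omega}
Let $\Omega$ be the event on which the following two conditions hold.
\begin{enumerate}
\item For $1\le\gamma\le k$, we have $|1-\sigma_\gamma|\le2\kappa_0\log M$.
\item For every $z\in\caD$,
\begin{equation}\label{clt}
\left|\frac1N\sum_{\alpha=1}^M\frac{\sigma_\alpha}{1+\sigma_\alpha\mfc(z)}-d^{-1}\int\frac{t\,\dd\nu(t)}{1+t\mfc(z)}\right|\le M^{-1/2+\psi}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{assump}\label{assump}
We have $\p(\Omega)\to1$ as $M\to\infty$. For deterministic $\Sigma$, this means that $\Omega$ holds for all large $M$.
\end{assump}

\begin{remark}\label{rem:compare}
Assumption~2.6 of~\cite{KLP} involves an integer $n_0$ and a small parameter $\phi>0$. It implies Assumption~\ref{assump} with $k=n_0-1$ and any $\psi\in(\phi,\fb)$. Indeed, the upper bounds in part~1 of \cite[Definition~2.5]{KLP} give our first condition, and part~3 gives our second on a domain containing $\caD$. The lower bounds in part~1 and all of part~2 are not needed.

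We thus cover every $\phi<\fb$. The upper bound on $\phi$ displayed in~\cite{KLP} is larger than $\fb$, but the proof there needs $3\phi<\fb$ for its error term to be $o(\kappa_0)$. Remark~\ref{rem:sharp} explains why our range cannot be enlarged.
\end{remark}

\subsection{Main results}

For $\bs=(s_1,\dots,s_k)\in\R^k$, consider the joint distribution functions
\begin{align*}
P^\lambda_M(\bs)&:=\p\big(M^{1/(b+1)}(L_+-\lambda_\gamma)\le s_\gamma\ \text{ for all }\gamma\le k\big),\\
P^\sigma_M(\bs)&:=\p\big(C_dM^{1/(b+1)}(1-\sigma_\gamma)\le s_\gamma\ \text{ for all }\gamma\le k\big).
\end{align*}
Our first result is the theorem of Kwak, Lee and Park.

\begin{theorem}\label{thm:main}
Suppose that $d>d_+$ and that Assumption~\ref{assump} holds. There is a constant $C$ such that, for every $D>0$ and all large $M$,
\begin{equation}\label{main bound}
\p\Big(\max_{\gamma\le k}\big|L_+-\lambda_\gamma-C_d(1-\sigma_\gamma)\big|>C\delta\Big)\le\p(\Omega^c)+M^{-D}.
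\end{equation}
Consequently, with $\varepsilon_M:=C\delta/\kappa_0\to0$ and $\mathbf 1=(1,\dots,1)$, we have uniformly in $\bs$
\begin{equation}\label{sandwich}
P^\sigma_M(\bs-\varepsilon_M\mathbf 1)-o(1)\le P^\lambda_M(\bs)\le P^\sigma_M(\bs+\varepsilon_M\mathbf 1)+o(1).
\end{equation}
In particular, $P^\lambda_M$ and $P^\sigma_M$ have the same weak limits.

If the diagonal entries of $\Sigma$ are i.i.d.\ with law $\nu$, then Assumption~\ref{assump} holds, $P^\lambda_M(\bs)-P^\sigma_M(\bs)\to0$ for every $\bs$, and for $s\ge0$
\begin{equation}\label{weibull}
\p\big(M^{1/(b+1)}(L_+-\lambda_1)\le s\big)\to1-\exp\Big(-\frac{C_\nu s^{b+1}}{b+1}\Big),\qquad C_\nu:=C_d^{-(b+1)}\lim_{t\uparrow1}\frac{\rho_\nu(t)}{(1-t)^b}.
\end{equation}
\end{theorem}

Our second result makes no reference to $\nu$. The location $\Lambda$ in it is the usual one for an outlier~\cite{BY}, but $\sigma_\gamma$ need not be separated from the other entries of $\Sigma$.

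\begin{theorem}\label{thm:general}
Fix $\gamma\in\mathbb N$, $\fc\in(0,1)$ and $\epsilon\in(0,1/2)$. Let $\Sigma$ be deterministic with $\sigma_\gamma>0$, let $N^{-1/2+\epsilon}\le\rho\le1$, and set $\tau:=(1+\rho)\sigma_\gamma$. Suppose that
\begin{equation}\label{stability}
\frac1N\sum_{\alpha>\gamma}\frac{\sigma_\alpha^2}{(\tau-\sigma_\alpha)^2}\le1-\fc .
\end{equation}
Then, for every $D>0$ and $N\ge N_0(D,\gamma,\fc,\epsilon,d,(c_p))$, with probability at least $1-N^{-D}$,
\begin{equation}\label{general bound}
|\lambda_\gamma-\Lambda|\le C\rho\tau,\qquad\text{where}\quad\Lambda:=\tau+\frac1N\sum_{\alpha>\gamma}\frac{\tau\sigma_\alpha}{\tau-\sigma_\alpha}.
\end{equation}
The constant $C$ depends only on $d$.
\end{theorem}

\begin{remark}\label{rem:sharp}
The proof of Theorem~\ref{thm:main} is uniform for $d=N/M$ in compact subsets of $(d_+,\infty)$. Take $M'=M-\lfloor M\kappa_0\rfloor$ entries of $\Sigma$ to be i.i.d.\ with law $\nu$, and the others to be zero. By the argument of Appendix~\ref{app}, the left side of~\eqref{clt} is then $O(\kappa_0)=O(M^{-1/2+\fb})$ with probability tending to one. Theorem~\ref{thm:main}, applied with $M'$ in place of $M$, shows that the centering moves by $-(L_+-1+o(1))\kappa_0$. Hence~\eqref{sandwich} fails if an error of order $M^{-1/2+\fb}$ is allowed in~\eqref{clt}.
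\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

An event holds \emph{with high probability} if, for every $D>0$, its probability is at least $1-N^{-D}$ for large $N$. Following~\cite{EKY}, we write $U\prec V$ or $U=O_\prec(V)$ if, for every $\epsilon'>0$, we have $|U|\le N^{\epsilon'}V$ with high probability. Such bounds are always uniform in the indices and in $\Sigma$, so polynomially many of them hold simultaneously. The letters $c$ and $C$ denote positive constants independent of $N$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and $\lambda_j(A)$ is the $j$-th largest eigenvalue of $A$.

After conditioning on $\Sigma$ and permuting the rows of $X$, which preserves~\eqref{moments}, we may assume that $\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_M)$. Let $\bx_\alpha\in\R^N$ be the $\alpha$-th row of $X$, written as a column. The nonzero eigenvalues of $\caQ$ are those of
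\[
Q:=X^*\Sigma X=\sum_{\alpha=1}^M\sigma_\alpha\bx_\alpha\bx_\alpha^* .
\]

\subsection{Deformed Marchenko--Pastur law}\label{sec:mp}

For $z\in\C^+$, the equation
\begin{equation}\label{mp}
z=-\frac1m+d^{-1}\int\frac{t\,\dd\nu(t)}{1+tm}
\end{equation}
has a unique solution $m=\mfc(z)$ in $\C^+$, and $\mfc(z)=\int(x-z)^{-1}\dd\mu_{fc}(x)$ for a probability measure $\mu_{fc}$; see~\cite{MP,SB}. We use the variable $w=-1/m$. Since $t/(1+tm)=t+t^2/(w-t)$, we define
\begin{equation}\label{F}
F(w):=w+d^{-1}\int\Big(t+\frac{t^2}{w-t}\Big)\dd\nu(t),\qquad
\wh F(w):=w+\frac1N\sum_{\alpha=1}^M\Big(\sigma_\alpha+\frac{\sigma_\alpha^2}{w-\sigma_\alpha}\Big).
\end{equation}
Existence and uniqueness in~\eqref{mp} say that
\begin{equation}\label{inverse}
F(w)=z\iff\mfc(z)=-1/w\qquad(w,z\in\C^+).
\end{equation}
For such a pair, the left side of~\eqref{clt} equals $|\wh F(w)-F(w)|$. We also have
\begin{equation}\label{im F}
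\frac{\im F(w)}{\im w}=1-d^{-1}\int\frac{t^2\,\dd\nu(t)}{|w-t|^2},\qquad
\frac{\im\wh F(w)}{\im w}=1-\frac1N\sum_{\alpha=1}^M\frac{\sigma_\alpha^2}{|w-\sigma_\alpha|^2}.
\end{equation}

\subsection{Resolvent identities}

For a symmetric $N\times N$ matrix $A$ and a real number $u>\lambda_1(A)$, set
\[
G_A(u):=(u-A)^{-1},\qquad g_A(u):=\frac1N\Tr G_A(u),\qquad h_A(u):=\frac1N\Tr G_A(u)^2=-g_A'(u).
\]
The matrix $G_A(u)$ is positive definite, and
\begin{equation}\label{norm}
\|G_A(u)\|\le\|G_A(u)\|_{\HS}=\sqrt{Nh_A(u)}.
\end{equation}
The functions $g_A$ and $h_A$ decrease continuously from $+\infty$ to $0$ on $(\lambda_1(A),\infty)$. They are increasing functions of each eigenvalue of $A$.

\begin{lemma}[Sherman--Morrison]\label{lem:SM}
Let $u>\lambda_1(A)$, $G=G_A(u)$, $t\ge0$ and $\bx\in\R^N$. Then $u>\lambda_1(A+t\bx\bx^*)$ if and only if $t\bx^*G\bx<1$, and in that case
\[
G_{A+t\bx\bx^*}(u)=G+\frac{t\,G\bx\bx^*G}{1-t\bx^*G\bx}.
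\]
\end{lemma}

\begin{proof}
Write $u-A-t\bx\bx^*=G^{-1/2}(I-t\by\by^*)G^{-1/2}$ with $\by=G^{1/2}\bx$. The middle factor is positive definite exactly when $t|\by|^2<1$, and its inverse is $I+t\by\by^*/(1-t|\by|^2)$.
\end{proof}

\subsection{Concentration estimates}

\begin{lemma}\label{lem:conc}
Let $p\ge2$.
\begin{enumerate}
\item[(i)] If $\bx\in\R^N$ has independent entries satisfying~\eqref{moments} and $B$ is a deterministic matrix, then
\[
\big\|\bx^*B\bx-N^{-1}\Tr B\big\|_p\le C_pN^{-1}\|B\|_{\HS}.
\]
\item[(ii)] If $(Y_j)$ are martingale differences, then $\|\sum_jY_j\|_p\le C_p\big(\sum_j\|Y_j\|_p^2\big)^{1/2}$.
\end{enumerate}
\end{lemma}

Part (i) follows from \cite[Lemma~B.26]{BS}. Part (ii) is Burkholder's inequality~\cite{Bu} combined with the triangle inequality in $L^{p/2}$. Markov's inequality turns these estimates into bounds in the sense of $\prec$. Apply (i) to $\bx_\alpha$ and to $(\bx_\alpha\pm\bx_\beta)/\sqrt2$. For a symmetric matrix $B$ that is independent of $(\bx_\alpha,\bx_\beta)$ and satisfies $\|B\|_{\HS}\le C\sqrt N$, this gives
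\begin{equation}\label{quadratic}
\bx_\alpha^*B\bx_\beta=\mathbf 1(\alpha=\beta)\,N^{-1}\Tr B+O_\prec(N^{-1/2}).
\end{equation}

\section{Proof of Main Results}\label{sec:proof}

The argument has three parts.
\begin{itemize}
\item We show that $F$ is almost linear near $w=1$, with value $L_+$ and slope $C_d$.
\item For Theorem~\ref{thm:general}, we remove the first $\gamma$ rows, take the point $u$ given by Proposition~\ref{prop:barrier}, and show that $u/(1+\rho)^2\le\lambda_\gamma\le u$.
\item For Theorem~\ref{thm:main}, we use~\eqref{clt} at one point. Its imaginary part gives~\eqref{stability}, and its real part gives the value of $\Lambda$.
\end{itemize}

\subsection{Properties of $F$}

In this subsection $d>d_+$. The first lemma is a case of the description of the support in~\cite{SC}. It serves only to interpret the centering.

\begin{lemma}\label{lem:edge}
The right endpoint of the support of $\mu_{fc}$ is $L_+$.
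\end{lemma}

\begin{proof}
We have $F(1)=L_+$ and $F'\ge C_d>0$ on $(1,\infty)$. Near each $E>L_+$, therefore, $F$ has an analytic inverse $W$ that is real and increasing on the real axis. By~\eqref{inverse}, $\mfc=-1/W$ in $\C^+$ near $E$, so $\mu_{fc}$ has no mass near $E$. Moreover, $\mfc(E)\to-1$ as $E\downarrow L_+$.

Suppose that $L_+$ is outside the support. Then $W=-1/\mfc$ is analytic near $L_+$ and real on the real axis, with $W(L_+)=1$ and $W'(L_+)>0$. By~\eqref{inverse}, its inverse agrees with $F$ in $\C^+$ near $1$, so $\im F(t+\ii0)=0$ for $t$ near $1$. This contradicts $\im F(t+\ii0)=-\pi d^{-1}t^2\rho_\nu(t)<0$ for $l<t<1$.
\end{proof}

The next lemma is the counterpart for $F$ of \cite[Lemma~4.1]{KLP}.

\begin{lemma}\label{lem:linear}
If $|w-1|\le3\kappa_0\log M$ and $\im w\ge M^{-1/2}$, then $|F(w)-L_+-C_d(w-1)|\le C\delta$.
\end{lemma}

\begin{proof}
Insert the identity
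\[
\frac1{w-t}=\frac1{1-t}-\frac{w-1}{(1-t)^2}+\frac{(w-1)^2}{(1-t)^2(w-t)}
\]
into~\eqref{F}. With $r=|w-1|$ and $y=1-t$, we obtain
\[
|F(w)-L_+-C_d(w-1)|\le Cr^2\int_0^1\frac{y^{b-2}\,\dd y}{|w-1+y|}.
\]
For $y\le r/2$ the denominator is at least $r/2$, and this range contributes at most $Cr^{b-2}$ to the integral, because $b>1$. The range $r/2\le y\le2r$ contributes at most $Cr^{b-2}\log M$, because $\im w\ge M^{-1/2}$. For $y\ge2r$ the denominator is at least $y/2$, and the contribution is at most $C(1+r^{b-2}\log M)$. The error is thus at most $C(r^2+r^b\log M)$. Finally, $r^b\log M\le CM^{-1/2}$, since $b/(b+1)>1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

The main estimate is the following proposition, which we prove in Section~\ref{sec:location}.

\begin{proposition}\label{prop:barrier}
Fix $\fc\in(0,1)$ and $\epsilon\in(0,1/2)$. Let $n\le M$, and let $\bx_1,\dots,\bx_n\in\R^N$ have independent entries satisfying~\eqref{moments}. Let $t_1,\dots,t_n\in[0,1)$ be deterministic, and suppose that the numbers $a_\alpha:=t_\alpha/(1-t_\alpha)$ satisfy
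\begin{equation}\label{a condition}
\max_\alpha a_\alpha\le N^{1/2-\epsilon},\qquad R:=\frac1N\sum_{\alpha=1}^na_\alpha^2\le1-\fc .
\end{equation}
Set
\[
A:=\sum_{\alpha=1}^nt_\alpha\bx_\alpha\bx_\alpha^*,\qquad L:=1+\frac1N\sum_{\alpha=1}^na_\alpha .
\]
Then there is a number $u>\lambda_1(A)$, which is a measurable function of $A$, such that
\[
h_A(u)\le2/\fc,\qquad|g_A(u)-1|\prec N^{-1/2},\qquad|u-L|\prec N^{-1/2}.
\]
\end{proposition}

By the Cauchy--Schwarz inequality, $L\le1+d^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The statement is homogeneous in $\Sigma$, so we assume that $\tau=1$, that is, $\sigma_\gamma=1/(1+\rho)$. We apply Proposition~\ref{prop:barrier} to $A=\sum_{\alpha>\gamma}\sigma_\alpha\bx_\alpha\bx_\alpha^*$. Here $a_\alpha\le1/\rho\le N^{1/2-\epsilon}$, the condition on $R$ is~\eqref{stability}, and $L=\Lambda$. Let $u$ be the resulting point, and let $G=G_A(u)$.

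Let $Y$ be the $\gamma\times N$ matrix formed by the first $\gamma$ rows of $X$, and set $S:=YGY^*$. The matrix $G$ is independent of $Y$, and $\|G\|_{\HS}\le C\sqrt N$ by~\eqref{norm}. By~\eqref{quadratic} and the proposition, we have with high probability
\[
\|S-I\|\le\rho/4,\qquad|u-\Lambda|\le\rho .
\]
We work on this event.

\emph{Upper bound.} Since $\sigma_\gamma\bx_\gamma^*G\bx_\gamma\le(1+\rho/4)/(1+\rho)<1$, Lemma~\ref{lem:SM} gives $\lambda_1(A+\sigma_\gamma\bx_\gamma\bx_\gamma^*)<u$. This matrix differs from $Q$ by a matrix of rank at most $\gamma-1$. Hence $\lambda_\gamma<u$.

\emph{Lower bound.} We have $(1+\rho)^2Q\ge B:=A+(1+\rho)Y^*Y$. For $\by\in\R^\gamma\setminus\{0\}$ and $\bv=GY^*\by$,
\[
\bv^*(B-u)\bv=\by^*\big((1+\rho)S^2-S\big)\by>0,
\]
because every eigenvalue of $S$ is at least $1-\rho/4>1/(1+\rho)$. Thus $B-u$ is positive definite on a subspace of dimension $\gamma$. By the min-max principle, $(1+\rho)^2\lambda_\gamma\ge\lambda_\gamma(B)>u$.

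We conclude that $(1-2\rho)u\le\lambda_\gamma\le u$. Since $|u-\Lambda|\le\rho$ and $u\le2+d^{-1/2}$, this proves~\eqref{general bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on a realization of $\Sigma$ in $\Omega$, and fix $\gamma\le k$. For a large constant $K$ to be chosen, set
\[
\eta:=K\delta,\qquad\rho:=K^2\delta,\qquad\tau:=(1+\rho)\sigma_\gamma,\qquad w:=\tau+\ii\eta .
\]
For large $M$ we have $1/2\le\sigma_\gamma\le\sigma_1\le2$ and $|w-1|\le3\kappa_0\log M$. Lemma~\ref{lem:linear} gives $|\im F(w)-C_dK\delta|\le C\delta$, with $C$ independent of $K$, and $F(w)\to L_+$. Hence $F(w)\in\caD$ if $K$ is large enough. By~\eqref{inverse} and~\eqref{clt} we get $|\wh F(w)-F(w)|\le\delta$, and so
\begin{equation}\label{hat F}
|\wh F(w)-L_+-C_d(w-1)|\le C_0\delta,
\end{equation}
with $C_0$ independent of $K$.

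We first check~\eqref{stability}. For $\alpha>\gamma$ we have $\tau-\sigma_\alpha\ge\rho\sigma_\gamma\ge K\eta/2$, so $|w-\sigma_\alpha|^2\le(1+4K^{-2})(\tau-\sigma_\alpha)^2$. The imaginary part of~\eqref{hat F}, together with~\eqref{im F}, now gives
\begin{equation}\label{checked}
\frac1N\sum_{\alpha>\gamma}\frac{\sigma_\alpha^2}{(\tau-\sigma_\alpha)^2}\le\Big(1+\frac4{K^2}\Big)\Big(1-C_d+\frac{C_0}K\Big)\le1-\frac{C_d}2
\end{equation}
for large $K$. We fix such a $K$. Theorem~\ref{thm:general} applies with $\fc=C_d/2$ and $\epsilon=\psi/2$, and yields $|\lambda_\gamma-\Lambda|\le C\delta$ with high probability.

Next we compute $\Lambda$. Comparing $\Lambda$ with $\wh F(w)$ term by term, and using~\eqref{checked} and $\delta^2\ge1/M$, we find
\[
|\Lambda-\wh F(w)|\le\eta+\frac\eta N\sum_{\alpha>\gamma}\frac{\sigma_\alpha^2}{(\tau-\sigma_\alpha)^2}+\frac1N\sum_{\alpha\le\gamma}\Big(\sigma_\alpha+\frac{\sigma_\alpha^2}\eta\Big)\le2\eta+\frac C{N\eta}\le C\delta .
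\]
Since $w=\sigma_\gamma+O(\delta)$, it follows from~\eqref{hat F} that $\Lambda=L_+-C_d(1-\sigma_\gamma)+O(\delta)$. All bounds are uniform over $\Sigma\in\Omega$. This proves~\eqref{main bound}, and~\eqref{sandwich} follows on dividing by $\kappa_0$.

Finally, let the entries of $\Sigma$ be i.i.d. Assumption~\ref{assump} holds by Lemma~\ref{lem:iid}. By~\eqref{jacobi},
\[
M\,\nu\big([1-s\kappa_0/C_d,\,1]\big)\to\frac{C_\nu s^{b+1}}{b+1}\qquad(s\ge0).
\]
The Poisson limit theorem shows that $P_M^\sigma$ converges to the joint distribution function of the first $k$ points of a Poisson process on $(0,\infty)$ with intensity $C_\nu s^b\,\dd s$. This function is continuous, so by~\eqref{sandwich} it is also the limit of $P_M^\lambda$. The case $k=1$ is~\eqref{weibull}.
\end{proof}

\section{Estimates on the Location of the Barrier}\label{sec:location}

This section proves Proposition~\ref{prop:barrier}. Throughout, $H:=2/\fc$.

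\subsection{The potential}

Let $B$ be a symmetric $N\times N$ matrix. We call $u$ \emph{admissible} for $B$ if
\[
u>\lambda_1(B),\qquad g_B(u)\le1,\qquad h_B(u)\le H .
\]
The admissible points form a half-line $[u_B,\infty)$. Define
\[
\Phi(B):=u_B+\frac{g_B(u_B)}H .
\]
For $B=0$ we have $u_B=1$ and $\Phi(0)=1+1/H$. The potential has the variational description
\begin{equation}\label{variational}
\Phi(B)=\min\Big\{u+\frac{g_B(u)}H:\ u>\lambda_1(B),\ g_B(u)\le1\Big\}.
\end{equation}
Indeed, the function being minimized has derivative $1-h_B(u)/H$. This is nonnegative for $u\ge u_B$. It is negative when $u<u_B$ and $g_B(u)\le1$, since such a point is not admissible.

By~\eqref{variational}, an upper bound on $\Phi$ requires no information on $h_B$. We use this to bound the effect of one row.

\begin{lemma}\label{lem:step}
Let $G=G_B(u_B)$, $\bx\in\R^N$, $t\in[0,1)$ and $a=t/(1-t)$. Set
\[
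\xi:=\frac{\bx^*G^2\bx}{h_B(u_B)},\qquad\theta:=(\bx^*G\bx-1)_++\xi\sqrt{H/N}.
\]
If $a\theta\le1/2$, then
\[
\Phi(B+t\bx\bx^*)-\Phi(B)\le\frac{a\xi}N(1+2a\theta).
\]
\end{lemma}

\begin{proof}
Write $u=u_B$, $h=h_B(u)$ and $\theta_0=(\bx^*G\bx-1)_+$. Set
\[
\Delta:=\frac{a\xi}{N(1-a\theta)},\qquad G':=G_B(u+\Delta).
\]
The matrices $G$ and $G'$ commute. Since $\|G\|\le\sqrt{NH}$ by~\eqref{norm}, they satisfy $(1+\Delta\sqrt{NH})^{-1}G\le G'\le G$. Moving the barrier by $\Delta$ therefore lowers the trace by
\begin{equation}\label{gain}
g_B(u)-g_B(u+\Delta)=\frac\Delta N\Tr GG'\ge\frac{\Delta h}{1+\Delta\sqrt{NH}}=\frac{a\xi h}{N(1-a\theta_0)}.
\end{equation}
On the other hand,
\[
1-t\bx^*G'\bx\ge1-t(1+\theta_0)=(1-t)(1-a\theta_0)>0 .
\]
By Lemma~\ref{lem:SM}, we have $u+\Delta>\lambda_1(B+t\bx\bx^*)$, and adding the row raises the trace by
\begin{equation}\label{loss}
g_{B+t\bx\bx^*}(u+\Delta)-g_B(u+\Delta)=\frac{t\,\bx^*(G')^2\bx}{N(1-t\bx^*G'\bx)}\le\frac{a\xi h}{N(1-a\theta_0)}.
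\end{equation}
Comparing~\eqref{gain} and~\eqref{loss}, we get $g_{B+t\bx\bx^*}(u+\Delta)\le g_B(u)\le1$. Using $u+\Delta$ as a trial point in~\eqref{variational} gives $\Phi(B+t\bx\bx^*)\le\Phi(B)+\Delta$. The lemma follows, because $(1-a\theta)^{-1}\le1+2a\theta$.
\end{proof}

We now return to the matrix $A$ of Proposition~\ref{prop:barrier} and define
\begin{equation}\label{u}
u:=\lceil Nu_A\rceil/N,\qquad g:=g_A(u)\in(0,1].
\end{equation}
The point $u$ is admissible for $A$. It is rounded to a grid so that a union bound can be applied to it.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
For every $\epsilon'>0$, with high probability,
\[
u-L\le\frac\fc2(1-g)+N^{-1/2+\epsilon'}.
\]
\end{lemma}

\begin{proof}
Let $A_\alpha:=\sum_{\beta\le\alpha}t_\beta\bx_\beta\bx_\beta^*$, with $A_0=0$. Let $\xi_\alpha$ and $\theta_\alpha$ be the quantities of Lemma~\ref{lem:step} for $B=A_{\alpha-1}$ and $\bx=\bx_\alpha$. The corresponding matrix $G$ is a function of $\bx_1,\dots,\bx_{\alpha-1}$, and it always satisfies
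\[
N^{-1}\Tr G\le1,\qquad\|G\|_{\HS}\le\sqrt{NH},\qquad\|G^2\|_{\HS}\le\Tr G^2 .
\]
Condition on these rows and apply Lemma~\ref{lem:conc}(i) to $G^2$ and to $G$. This gives
\[
\E[\xi_\alpha\mid\bx_1,\dots,\bx_{\alpha-1}]=1,\qquad\|\xi_\alpha-1\|_p\le C_p,\qquad\theta_\alpha\prec N^{-1/2}.
\]
By the first condition in~\eqref{a condition}, with high probability $a_\alpha\theta_\alpha\le1/2$ for all $\alpha$. On this event we sum Lemma~\ref{lem:step} over $\alpha$ and obtain
\[
\Phi(A)\le L+\frac1H+\frac1N\sum_\alpha a_\alpha(\xi_\alpha-1)+\frac2N\sum_\alpha a_\alpha^2\xi_\alpha\theta_\alpha .
\]
The third term is a sum of martingale differences. By Lemma~\ref{lem:conc}(ii), its $L^p$ norm is at most $C_p\sqrt{R/N}$. The fourth term is at most $2R\max_\alpha\xi_\alpha\theta_\alpha$. Since $R\le1$, both are $O_\prec(N^{-1/2})$. To finish, note that $u+g/H\le\Phi(A)+1/N$ by~\eqref{u}, and that $1/H=\fc/2$.
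\end{proof}

\subsection{Lower bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For every $\epsilon'>0$, with high probability,
\[
g\,(u-L)\ge\fc(1-g)-N^{-1/2+\epsilon'}.
\]
\end{lemma}

\begin{proof}
Let $A^{(\alpha)}:=A-t_\alpha\bx_\alpha\bx_\alpha^*$. Since $A^{(\alpha)}\le A$, the point $u$ is admissible for $A^{(\alpha)}$. Write $G=G_A(u)$, $G^{(\alpha)}=G_{A^{(\alpha)}}(u)$ and $q_\alpha=\bx_\alpha^*G^{(\alpha)}\bx_\alpha$. We claim that
\begin{equation}\label{q}
\max_\alpha|q_\alpha-g|\prec N^{-1/2}.
\end{equation}
For deterministic $v$, let $B_\alpha(v):=G_{A^{(\alpha)}}(v)$ if $v$ is admissible for $A^{(\alpha)}$, and $B_\alpha(v):=0$ otherwise. This matrix is independent of $\bx_\alpha$, and $\|B_\alpha(v)\|_{\HS}\le\sqrt{NH}$. Hence~\eqref{quadratic} holds for the quadratic forms $\bx_\alpha^*B_\alpha(v)\bx_\alpha$, simultaneously for all $\alpha$ and all $v\in N^{-1}\Z\cap(0,L+1]$. By Lemma~\ref{lem:upper}, $u$ belongs to this set with high probability. Thus $q_\alpha=N^{-1}\Tr G^{(\alpha)}+O_\prec(N^{-1/2})$. Moreover, $G-G^{(\alpha)}$ has rank at most one and lies between $0$ and $G$, so
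\[
0\le\Tr G-\Tr G^{(\alpha)}\le\|G\|\le\sqrt{NH}.
\]
This proves~\eqref{q}.

By Lemma~\ref{lem:SM}, we have $t_\alpha q_\alpha<1$ and $\bx_\alpha^*G\bx_\alpha=q_\alpha/(1-t_\alpha q_\alpha)$. Taking the trace of $uG=I+AG$ gives
\[
ug=1+\frac1N\sum_\alpha\frac{t_\alpha q_\alpha}{1-t_\alpha q_\alpha}.
\]
The function $q\mapsto t_\alpha q/(1-t_\alpha q)$ is convex on $\{q:t_\alpha q<1\}$, so it lies above its tangent at $q=1$, which is $a_\alpha q+a_\alpha^2(q-1)$. Therefore
\[
ug\ge1+(L-1)g-R(1-g)-(L-1+R)\max_\alpha|q_\alpha-g| .
\]
Subtracting $Lg$, we arrive at
\[
g\,(u-L)\ge(1-R)(1-g)-C\max_\alpha|q_\alpha-g| .
\]
The lemma follows from~\eqref{q}, since $1-R\ge\fc$ and $g\le1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:barrier}}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Take $u$ as in~\eqref{u}. It is admissible, so $u>\lambda_1(A)$ and $h_A(u)\le2/\fc$. Fix $\epsilon'\in(0,1/2)$ and set $\zeta=N^{-1/2+\epsilon'}$. Since $0<g\le1$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give, with high probability,
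\[
\fc(1-g)-\zeta\le g\,(u-L)\le\frac\fc2(1-g)+\zeta .
\]
Hence $0\le1-g\le4\zeta/\fc$. In particular $g\ge1/2$ for large $N$, and the same inequalities give $|u-L|\le6\zeta$. As $\epsilon'$ is arbitrary, the proposition follows.
\end{proof}

\begin{appendices}
\section{Probability of $\Omega$ for an i.i.d.\ population}\label{app}

\begin{lemma}\label{lem:iid}
If the diagonal entries of $\Sigma$ are i.i.d.\ with law $\nu$, then $\p(\Omega)\to1$.
\end{lemma}

\begin{proof}
All entries are at most $1$. The number of entries in $[1-\kappa_0\log M,1]$ is binomial with mean of order $(\log M)^{b+1}$, so it is at least $k$ with probability tending to one. This gives the first condition of Definition~\ref{def:omega}.

For the second condition, let $z\in\caD$ and $w=-1/\mfc(z)$, so that $F(w)=z$. By~\eqref{im F} and~\eqref{F}, for large $M$ the point $w$ lies in
\[
\mathcal W:=\Big\{w:\ \im w\ge M^{-1/2},\ \ |w|\le M,\ \int\frac{t^2\,\dd\nu(t)}{|w-t|^2}\le d\Big\}.
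\]
Fix $w\in\mathcal W$. Then $N(\wh F(w)-F(w))$ is a sum of $M$ independent copies of $V-\E V$, where $V=\sigma+\sigma^2/(w-\sigma)$ and $\sigma$ has law $\nu$. We have $|V|\le2\sqrt M$ and $\E|V|^2\le2+2d$. Bernstein's inequality, applied to the real and imaginary parts, gives
\[
\p\Big(|\wh F(w)-F(w)|>\tfrac12M^{-1/2+\psi}\Big)\le4\exp(-cM^\psi).
\]
The function $\wh F-F$ is Lipschitz on $\mathcal W$ with constant $2M/d$, and $\mathcal W$ contains an $M^{-2}$-net with $O(M^6)$ points. A union bound over the net shows that, with high probability, $|\wh F-F|\le M^{-1/2+\psi}$ on all of $\mathcal W$. This is~\eqref{clt}.
\end{proof}
\end{appendices}

\end{document}
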